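# The Signature Kernel and its Goursat problem: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvi, Cass, Foster, Lyons and Yang showed that the signature kernel of two continuously differentiable paths solves a Goursat PDE. Here we determine exactly when the integral form of this equation describes the kernel. For continuous paths in any Hilbert space, with no assumption on their variation, the Goursat problem has a positive definite solution if and only if the integral $\iint R\,dR$ exists for the Gram function $R$ of each path. In that case all iterated integrals exist and decay factorially, the positive definite solution is unique, and it is the signature kernel. The criterion holds for every continuous path of bounded variation lifted by the Laplace kernel, where Young's theory does not apply. It also characterises the convergence of the explicit finite difference scheme. We show by counterexample that positivity is needed both for uniqueness and for the necessity of the criterion. Finally, we extend the theorem to multiplicative functionals of any degree $N$, geometric or not: the rough Goursat system has a positive definite solution exactly when the iterated integrals exist up to level $2N$.

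## 1. Introduction

Kernel methods make it possible to learn from data streams whose features are too numerous to write down. A natural feature map for streams is the signature, and the inner product of two signatures is the *signature kernel* of Király and Oberhauser [1]. This kernel can be evaluated from inner products of increments alone, so the data may first be sent through the feature map of a static kernel. The resulting paths lie in an infinite dimensional space and can be far less regular than the data. One would like to know for which paths the kernel exists and can still be obtained in this way.

**Definition 1.1.** Throughout, $V$ is a real Hilbert space and $V^{\otimes n}$ is its $n$-th Hilbert tensor power. We write $T^N(V)=\bigoplus_{n=0}^N V^{\otimes n}$ for the truncated tensor algebra, with unit $\mathbf 1$, and $\overline{T(V)}$ for the Hilbert direct sum of all the $V^{\otimes n}$. The component of $a$ in $V^{\otimes n}$ is its *level* $a^n$. For $v,w\in V$ one has the *coproduct property*
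$$\langle a\otimes v,b\otimes w\rangle=\langle a,b\rangle\langle v,w\rangle.\tag{1.1}$$

**Definition 1.2.** A *multiplicative functional of degree* $N\ge1$ is a continuous map $X:\{0\le s\le t\le T\}\to T^N(V)$ with $X^0=1$ that satisfies Chen's identity $X_{s,u}\otimes X_{u,t}=X_{s,t}$. Consider the equation
$$S_t=\mathbf 1+\int_0^t S\otimes dX:=\mathbf 1+\lim_{|\mathcal D|\to0}\sum_i S_{t_i}\otimes(X_{t_i,t_{i+1}}-\mathbf 1).\tag{1.2}$$
The limit is taken in norm over all partitions $\mathcal D=\{t_i\}$ of $[0,t]$, as the mesh $|\mathcal D|$ tends to zero. We say that the *iterated integrals of $X$ exist up to level $M$* if (1.2) has a solution in $T^M(V)$. We say that $X$ *has a signature* $S(X)$ if (1.2) has a solution in $\overline{T(V)}$.

Solutions are unique, because each level is determined by the lower ones. A continuous path $x$ is identified with the functional $\mathbf 1+x_{s,t}$ of degree one, where $x_{s,t}=x_t-x_s$. Its iterated integrals are then left-point Riemann–Stieltjes integrals.

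The main theorem of Salvi, Cass, Foster, Lyons and Yang [2, Theorem 2.5] says that for $C^1$ paths the kernel $k_{x,y}(s,t)=\langle S(x)_s,S(y)_t\rangle$ solves
$$\frac{\partial^2k}{\partial s\,\partial t}=\langle\dot x_s,\dot y_t\rangle\,k,\qquad k(0,\cdot)=k(\cdot,0)=1.\tag{1.3}$$
They also give integral identities for paths of bounded variation and for geometric rough paths. Cass and Pei [3] later developed a two-parameter rough integral, and Lemercier, Lyons and Salvi [4] found a closed system of PDEs for smooth rough paths.

The strongest result we know is due to Cass, Crisan, Iannucci and Turner [5]. For geometric rough paths in finite dimensions, they prove that the kernel is the unique jointly controlled solution of a two-parameter rough differential equation, and that it is stable. Each of these results starts from a hypothesis on the variation of the inputs and gives a sufficient condition.

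Our goal is to remove that hypothesis and find the exact range of validity. In Section 2 we prove a necessary and sufficient condition for the scalar equation, together with uniqueness among positive definite kernels (Theorem 2.7), and apply it to static kernels. In Section 3 we show that positivity cannot be dropped and give a two-sided discretisation estimate. In Section 4 we prove the corresponding theorem for every degree $N$ (Theorem 4.2). It covers all rough paths, geometric or not, in any Hilbert space. The two longer proofs are in the appendices.

**Remark 1.3.** The main tool is an extension theorem (Theorem 2.3). For paths in finite dimensions it reduces to that of Lyons [6]; see Yang [7] for a study of this borderline case. In infinite dimensions the closest results are the sufficient conditions for Gaussian lifts of Friz and Victoir [8, Chapter 15] and Gassiat and Klose [9].

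Our proof combines Young's removal of partition points [10] with Grothendieck's inequality [11]. As in Lê's stochastic sewing lemma [12], it keeps the cancellation between different intervals. The dilation in Section 2 is the standard one from operator theory [13]. The counterexample uses an iteration of fast oscillations of the kind introduced by Nash [14].

## 2. The Signature Kernel is the only positive definite solution

In this section we prove our first main result. We state the preliminary results for every degree $N$, so that they can be used again in Section 4.

**Definition 2.1.** A *family* is a finite set of non-overlapping closed subintervals of $[0,T]$. Its mesh $|\mathcal B|$ is the largest of their lengths. We write $\mathcal A\prec\mathcal B$ if every member of $\mathcal A$ lies in a member of $\mathcal B$. For a function $E_{[s,t]}=E_{s,t}$ with values in a Hilbert space, set
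$$[E]_{\mathcal B}=\sup_{\mathcal A\prec\mathcal B}\ \max_{\pm}\Big\|\sum_{I\in\mathcal A}\pm E_I\Big\|,\qquad [E]_\delta=\sup_{|\mathcal B|\le\delta}[E]_{\mathcal B}.$$
We call $E$ *negligible* if $[E]_\delta\to0$ as $\delta\to0$.

The next two facts are the Saks–Henstock lemma and the little Grothendieck inequality.

**Lemma 2.2.**

(a) *Suppose that $\sum_{I\in\mathcal D}E_I\to0$ as $|\mathcal D|\to0$ over the partitions of each subinterval. Then $[E]_\delta\le2\sup_{|\mathcal D|\le\delta}\|\sum_{I\in\mathcal D}E_I\|$, where $\mathcal D$ runs over partitions of $[0,T]$. In particular $E$ is negligible.*

(b) *For finitely many vectors in Hilbert spaces,*
$$\Big\|\sum_i a_i\otimes e_i\otimes b_i\Big\|\le2\max_i\big(\|a_i\|\|b_i\|\big)\,\max_\pm\Big\|\sum_i\pm e_i\Big\|.$$

*Proof.* (a) Complete a family to a partition of $[0,T]$ by partitioning its gaps, and let the mesh in the gaps tend to zero. This bounds every sum without signs by the supremum. A signed sum is the difference of two such sums.

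(b) Permuting tensor factors, we must bound $\sum e_i\otimes w_i$ with $w_i=a_i\otimes b_i$. Let $g$ be a standard Gaussian vector in the span of the $w_i$, and let $F=\sum\|w_i\|\operatorname{sgn}\langle g,w_i\rangle\,e_i$. Then $\mathbb E[F\otimes g]=\sqrt{2/\pi}\sum e_i\otimes w_i$. Bessel's inequality gives $\|\mathbb E[F\otimes g]\|^2\le\mathbb E\|F\|^2$, and convexity gives $\|F\|\le\max\|w_i\|\max_\pm\|\sum\pm e_i\|$. ∎

Lyons' theorem extends a functional whose variation is known. The following theorem, proved in Appendix A, assumes no bound on the variation.

**Theorem 2.3 (Extension).** *Let $X$ be a multiplicative functional of degree $N$ whose iterated integrals exist up to level $2N$. Then $X$ has a signature. Moreover, $X$ extends to a functional $S_{s,t}$ of all degrees, multiplicative and of finite $4N$-variation, with $S_{0,t}=S(X)_t$. The quantity*
$$\nu_\delta(X):=\big[(S^{N+1},\dots,S^{2N})\big]_\delta$$
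*tends to zero with $\delta$, and for a constant $C=C(X)$,*
$$\sup_{s\le t}\|S^n_{s,t}\|\le\frac{C^n}{\Gamma(1+n/4N)},\qquad\sum_{n>N}[S^n]_\delta\le C\,\nu_\delta(X).\tag{2.1}$$

Finite $p$-variation means here that $\sup_{\mathcal D}\sum_{I\in\mathcal D}\|S_I^n\|^{p/n}<\infty$ for $1\le n\le p$. Next we show that products of approximate increments are stable.

**Lemma 2.4.** *In the setting of Theorem 2.3, let $F_I$ be tensor series with $\sum_n\|F_I^n\|<\infty$ for each interval $I$. Suppose that $\eta_\delta:=\sum_n[S^n-F^n]_\delta\to0$. For consecutive intervals $I_l=[t_l,t_{l+1}]$ of length at most $\delta$, let $P_{i,j}=F_{I_i}\otimes\cdots\otimes F_{I_{j-1}}$. Then, for small $\delta$,*
$$\sum_n\max_{i\le j}\|P^n_{i,j}-S^n_{t_i,t_j}\|\le C\eta_\delta.$$
*For $F=X$ one has $\eta_\delta\le C\nu_\delta(X)$.*

*Proof.* Call the left side $D$, which is finite, and let $B=\sum_n\sup\|S^n\|$. Telescoping gives
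$$S_{t_i,t_j}-P_{i,j}=\sum_{i\le l<j}P_{i,l}\otimes(S_{I_l}-F_{I_l})\otimes S_{t_{l+1},t_j}.$$
Lemma 2.2(b), applied to each triple of levels, yields $D\le2(B+D)\eta_\delta B$. Hence $D\le4B^2\eta_\delta$ once $4B\eta_\delta\le1$. The last assertion is (2.1). ∎

Now let $\mathcal H$ be a Hilbert space with a unitary identification
$$\mathcal H=\mathbb R\oplus(\mathcal H\otimes V).\tag{2.2}$$
Write $\Omega=1\oplus0$ and $hv=0\oplus(h\otimes v)$. Iterating gives isometries $\mathcal H\otimes V^{\otimes n}\to\mathcal H$, written $h\otimes a\mapsto ha$, and orthogonal decompositions
$$\mathcal H=\Omega\,T^M(V)\oplus\mathcal H\,V^{\otimes(M+1)}.\tag{2.3}$$
In particular, $a\mapsto\Omega a$ embeds $\overline{T(V)}$ isometrically in $\mathcal H$.

**Proposition 2.5.**

(a) *Every isometry $U:H\to\mathbb R\oplus(H\otimes V)$ of a Hilbert space $H$ is the restriction of an identification (2.2), for some $\mathcal H\supset H$.*

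(b) *Let $X$ be a multiplicative functional, and let $u:[0,T]\to\mathcal H$ satisfy $u_t=\Omega+\int_0^tu\,dX$ for all $t$, with the integral defined as in (1.2). Then $X$ has a signature and $u_t=\Omega\,S(X)_t$.*

*Proof.* (a) Put $H_0=H$ and $H_{n+1}=\mathbb R\oplus(H_n\otimes V)$. The isometries $U_0=U$ and $U_{n+1}=\mathrm{id}\oplus(U_n\otimes\mathrm{id})$ embed each space in the next. Let $\mathcal H$ be the completion of the union. The identities defining $H_{n+1}$ are compatible with the embeddings, so they extend to (2.2).

(b) Let $N$ be the degree of $X$, and let $\Phi:\mathcal H\to T^{2N}(V)$ be the projection given by (2.3). Then $\Phi\Omega=\mathbf 1$ and $\Phi(ha)=\Phi(h)\otimes a$ in $T^{2N}(V)$. Thus $\Phi u$ solves (1.2) in $T^{2N}(V)$, and Theorem 2.3 applies.

By Lemma 2.2(a), $e_{s,t}=u_t-u_sX_{s,t}$ is negligible. Take a partition of $[0,t]$ into $m$ intervals with mesh at most $\delta$, and form the products of Lemma 2.4 with $F=X$. Induction over the intervals gives
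$$u_t=\Omega P_{0,m}+\sum_{i<m}e_{I_i}P_{i+1,m}.$$
The first term tends to $\Omega S(X)_t$ as $\delta\to0$. By Lemma 2.2(b), the second has norm at most $2[e]_\delta\sum_n\max_i\|P^n_{i+1,m}\|$. This tends to zero by Lemma 2.4. ∎

### 2.1. The Signature Kernel equation

For two paths let $R_{x,y}(s,t)=\langle x_{0,s},y_{0,t}\rangle$ be their *Gram function*, and define
$$\int_0^s\!\!\int_0^t k\,dR_{x,y}=\lim\sum_{i,j}k(s_i,t_j)\,\langle x_{s_i,s_{i+1}},y_{t_j,t_{j+1}}\rangle.$$
The limit is over partitions of $[0,s]$ and $[0,t]$ as both meshes tend to zero.

**Definition 2.6.** Let $\mathcal X$ be a set of continuous paths $[0,T]\to V$. A *solution of the Goursat problem on $\mathcal X$* is a collection of functions $k_{x,y}$, for $x,y\in\mathcal X$, such that for all $s,t$
$$k_{x,y}(s,t)=1+\int_0^s\!\!\int_0^tk_{x,y}\,dR_{x,y}.\tag{2.4}$$
It is *positive definite* if every matrix $\big(k_{x_i,x_j}(s_i,s_j)\big)_{i,j}$ is symmetric and positive semidefinite. No regularity of $k$ is assumed.

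For $C^1$ paths and continuous $k$, equation (2.4) is the PDE (1.3). The next theorem says that the existence of a single Picard iterate decides whether (2.4) can be solved by a kernel.

**Theorem 2.7.** *For any set $\mathcal X$ of continuous paths in $V$, the following are equivalent.*

1. *The Goursat problem on $\mathcal X$ has a positive definite solution.*
2. *For each $x\in\mathcal X$, the integral $\int_0^T\!\int_0^TR_{x,x}\,dR_{x,x}$ exists.*
3. *Each $x\in\mathcal X$ has a signature.*

*When they hold, the positive definite solution is unique and equals $k_{x,y}(s,t)=\langle S(x)_s,S(y)_t\rangle$.*

*Proof.* We use the following form of the Cauchy criterion:

$(*)$ Vectors $\sigma_{\mathcal D}$ in a Hilbert space converge as $|\mathcal D|\to0$ if and only if $\langle\sigma_{\mathcal D},\sigma_{\mathcal D'}\rangle$ converges as both meshes tend to zero.

*2 ⇔ 3.* The Riemann sums in condition 2 are $\langle\sigma_{\mathcal D},\sigma_{\mathcal D'}\rangle$ with $\sigma_{\mathcal D}=\sum x_{0,t_i}\otimes x_{t_i,t_{i+1}}$. By $(*)$, condition 2 says that the second iterated integral exists on $[0,T]$. It then exists on each $[0,t]$, by the Cauchy criterion. Now apply Theorem 2.3 with $N=1$. The converse is immediate.

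*3 ⇒ 1.* The signature kernel is positive definite, and the computation of [2] applies to Riemann sums:
$$\begin{aligned}\langle S(x)_s,S(y)_t\rangle&=1+\lim\Big\langle\sum_iS(x)_{s_i}\otimes x_{s_i,s_{i+1}},\ \sum_jS(y)_{t_j}\otimes y_{t_j,t_{j+1}}\Big\rangle&&\text{by (1.2)}\\&=1+\lim\sum_{i,j}\langle S(x)_{s_i},S(y)_{t_j}\rangle\langle x_{s_i,s_{i+1}},y_{t_j,t_{j+1}}\rangle&&\text{by (1.1).}\end{aligned}$$

*1 ⇒ 3, and uniqueness.* Write a positive definite solution as $k_{x,y}(s,t)=\langle u_{x,s},u_{y,t}\rangle$, where the vectors $u_{x,s}$ span a dense subspace of a Hilbert space $H$. The Riemann sums in (2.4) are inner products of sums $\sum u_{x,s_i}\otimes x_{s_i,s_{i+1}}$. Taking $y=x$ and $t=s$ and using $(*)$, we see that $w_{x,s}=\int_0^su_{x,\cdot}\otimes dx$ exists in $H\otimes V$. Equation (2.4) becomes
$$\langle u_{x,s},u_{y,t}\rangle=1+\langle w_{x,s},w_{y,t}\rangle.$$
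Therefore $u_{x,s}\mapsto1\oplus w_{x,s}$ extends to a linear isometry $U:H\to\mathbb R\oplus(H\otimes V)$. In the space $\mathcal H$ of Proposition 2.5(a) we have $u_{x,s}=\Omega+\int_0^su_{x,\cdot}\,dx$. By Proposition 2.5(b), $x$ has a signature and $u_{x,s}=\Omega S(x)_s$. Taking inner products identifies $k$. ∎

**Remark 2.8.** Condition 2 holds if $x$ has finite $p$-variation for some $p<2$ [10]. It also holds if $R_{x,x}$ has finite two-dimensional $\rho$-variation for some $\rho<2$ [15], which is the Friz–Victoir condition. The latter covers fractional Brownian motion with Hurst index $H\in(\frac14,\frac12]$, viewed as a path in $L^2$ [8, Chapter 15]. This path has $\|x_{s,t}\|=|t-s|^H$, so the exponent $4$ in Theorem 2.3 for $N=1$ cannot be lowered.

### 2.2. Lifts by static kernels

Let $\kappa(a,b)=\langle\phi(a),\phi(b)\rangle$ be a kernel on $\mathbb R^d$. For lifted paths $\phi\circ x$ and $\phi\circ y$, the increments in (2.4) are the rectangular increments of $\kappa(x_s,y_t)$. By condition 2, the existence of a signature depends only on $\kappa$ and $x$, so we may choose any feature map. In [2] the lifted paths are assumed to be $C^1$. We can now find the full range for a standard family of kernels.

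**Theorem 2.9.** *Let $\kappa(a,b)=\exp(-|a-b|^\gamma)$ on $\mathbb R^d$, with $0<\gamma\le2$. The lifts of all continuous paths of bounded variation satisfy the conditions of Theorem 2.7 if and only if $\gamma\ge1$.*

*Proof.* We have $\|\phi(a)-\phi(b)\|^2=2-2\kappa(a,b)\le2|a-b|^\gamma$. For $\gamma>1$ the lift has finite $2/\gamma$-variation, and Young's theorem applies.

Let $\gamma<1$. Put $n_m=2^{m^2}$ and $r_m=2^{-m}/n_m$. On $[2^{-m},2^{1-m}]$, let $x$ make $n_m$ round trips at constant speed from the origin to a fixed point at distance $r_m$. This defines a Lipschitz path on $[0,1]$. Suppose that its lift has a signature. On a round trip $[s,t]$ with turning time $u$, Chen's identity gives
$$S^2_{s,t}-S^2_{s,u}-S^2_{u,t}=-v\otimes v,\qquad\|v\|^2\ge r_m^\gamma,$$
where $v$ depends only on $m$. Summing over the trips gives $3\nu_{2^{-m}}\ge n_mr_m^\gamma\to\infty$. This contradicts Theorem 2.3.

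Let $\gamma=1$. We use the classical representation by random hyperplanes. Take an isotropic stationary Poisson process of hyperplanes, scaled so that the mean number separating $a$ from $b$ is $|a-b|/2$. Let $\phi(a)=\pm1$ according to the parity of the number separating $a$ from $0$. Then
$$\mathbb E\,\phi(a)\phi(b)=\kappa(a,b),\qquad\mathbb E|\phi(a)-\phi(b)|\le|a-b|.$$
So we may take $V=L^2(\mathbb P)$. Let $f_t=\phi(x_t)$ and let $f'$ be an independent copy. It suffices to show that, along every sequence of partitions with mesh tending to zero, the random variables
$$\Sigma=\sum_if_{t_i}(f'_{t_{i+1}}-f'_{t_i})$$
converge in $L^2$.

Restrict $f$ and $f'$ to the countable dense set of all points of these partitions, and let $W,W'$ be their total variations there. By monotone convergence, $\mathbb EW$ is at most the length of $x$. Call $\tau\in[0,T]$ a *change point* of $f$ if $f$ takes both signs in every neighbourhood of $\tau$. Almost surely there are finitely many.

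The same bound on $[\tau-\epsilon,\tau+\epsilon]$ shows that a fixed $\tau$ is almost surely not a change point. By independence, $f$ and $f'$ almost surely have no change point in common. Thus $f$ is constant near each change point of $f'$, and $\Sigma$ is eventually constant along the sequence.

Finally, $|\Sigma|\le W'$, and summation by parts gives $|\Sigma|\le2+W$. Hence $\Sigma^2\le(2+W)W'$, which is integrable. Dominated convergence completes the proof. ∎

**Remark 2.10.** The Laplace case $\gamma=1$ lies outside both conditions of Remark 2.8. For the Lipschitz path in the proof, the $p$-variation sums of the lift are at least $n_mr_m^{p/2}$. The $\rho$-variation sums of its Gram function are at least $n_m^2r_m^\rho$. Both are unbounded for all $p,\rho<2$.

## 3. Other solutions of the Goursat problem

It is natural to hope that Theorem 2.7 remains true with "continuous" in place of "positive definite". Both the uniqueness and the implication 1 ⇒ 2 then fail, as we prove in Appendix B.

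**Theorem 3.1.**

(a) *There is a path $x:[0,1]\to\ell^2$, Hölder continuous of every exponent less than $1$, for which the Goursat problem on $\{x\}$ has infinitely many continuous symmetric solutions.*

(b) *There is a continuous path in $\ell^2$ that has no signature, but whose Goursat problem has a continuous symmetric solution.*

### 3.1. Finite difference approximation

The explicit scheme always selects the positive definite solution. For partitions $\mathcal D=\{s_i\}$ and $\mathcal D'=\{t_j\}$ of $[0,T]$, it reads
$$\hat k_{i+1,j+1}=\hat k_{i+1,j}+\hat k_{i,j+1}-\hat k_{i,j}+\langle x_{s_i,s_{i+1}},y_{t_j,t_{j+1}}\rangle\,\hat k_{i,j},\qquad\hat k_{0,j}=\hat k_{i,0}=1.$$
By (1.1), its solution is the discrete kernel of [1]:
$$\hat k_{i,j}=\langle P_i(x),P_j(y)\rangle,\qquad P_i(x)=(\mathbf 1+x_{s_0,s_1})\otimes\cdots\otimes(\mathbf 1+x_{s_{i-1},s_i}).$$
Write $P^{\mathcal D}(x)$ for the full product. The error estimates of [2, 16] concern piecewise linear inputs. The next result applies to every continuous path and shows that the second level governs the error at all levels.

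**Theorem 3.2.**

(a) *The scheme for $(x,x)$ converges at $(T,T)$, as both meshes tend to zero, if and only if $x$ has a signature.*

(b) *If $x$ has a signature, then for small $\delta$*
$$\tfrac12\nu_\delta(x)\le\sup_{|\mathcal D|\le\delta}\|P^{\mathcal D}(x)-S(x)_T\|\le C\nu_\delta(x).$$

(c) *If $x$ and $y$ have signatures and both meshes are at most $\delta$, then for small $\delta$*
$$\max_{i,j}|\hat k_{i,j}-k_{x,y}(s_i,t_j)|\le C\big(\nu_\delta(x)+\nu_\delta(y)\big).$$
*The same bound holds for the signature kernel of the piecewise linear interpolations of $x$ and $y$.*

*Proof.* If the scheme converges, then $P^{\mathcal D}(x)$ converges by $(*)$. Its second level is $\sigma_{\mathcal D}$, so $x$ has a signature by Theorem 2.7. The converse and the upper bounds for the scheme follow from Lemma 2.4. The second level of $S(x)_T-P^{\mathcal D}(x)$ is $\sum_{I\in\mathcal D}S^2_I$, so the lower bound is Lemma 2.2(a).

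For the interpolations we use Lemma 2.4 with $F_I=\exp(x_I)$. By Chen's identity, the symmetric tensor $Q_I=x_I^{\otimes2}-S_I^2-(S_I^2)^\top$ is additive in $I$. Since $S^2$ is negligible, for each $h\in V$
$$\langle Q_J,h\otimes h\rangle=\lim_{|\mathcal D|\to0}\sum_{I\in\mathcal D}\langle x_I,h\rangle^2,$$
over partitions of $J$. By the intermediate value theorem, each interval can be cut into $m$ pieces on which $\langle x,h\rangle$ has equal increments. This divides the sum by $m$, so the limit is zero and $Q=0$. Hence $[x^{\otimes2}]_\delta\le2\nu_\delta(x)$. Lemma 2.2(b) then gives $\sum_{n\ge2}[x^{\otimes n}]_\delta/n!\le C\nu_\delta(x)$, so $\eta_\delta\le C\nu_\delta(x)$. ∎

In particular, the kernel of Theorem 2.7 is the limit of the classical solutions of (1.3) for polygonal approximations.

## 4. The signature kernel for multiplicative functionals

Here we extend Theorem 2.7 to every degree $N$. As in [4, 5], the scalar unknown is replaced by a bilinear form.

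Given a bounded bilinear form $K$ on $T^{N-1}(V)$, let $\widetilde K$ be the bounded bilinear form on $T^{N-1}(V)\otimes V=\bigoplus_{n=1}^NV^{\otimes n}$ determined by
$$\widetilde K(a\otimes v,b\otimes w)=K(a,b)\langle v,w\rangle.$$

**Definition 4.1.** Let $\mathcal X$ be a set of multiplicative functionals of degree $N$. A *solution of the rough Goursat system on $\mathcal X$* assigns to $X,Y\in\mathcal X$ bounded bilinear forms $K_{s,t}=K^{X,Y}_{s,t}$ on $T^{N-1}(V)$. For all $a,b\in T^{N-1}(V)$ with $a^0=b^0=0$, they must satisfy
$$\begin{aligned}K_{s,t}(\mathbf 1,\mathbf 1)&=1+\int_0^s\!\!\int_0^t\widetilde K_{u,v}(dX_u,dY_v),&K_{s,t}(a,\mathbf 1)&=\int_0^t\widetilde K_{s,v}(a,dY_v),\\K_{s,t}(\mathbf 1,b)&=\int_0^s\widetilde K_{u,t}(dX_u,b),&K_{s,t}(a,b)&=\widetilde K_{s,t}(a,b).\end{aligned}\tag{4.1}$$
The integrals are limits of left-point sums in which $dX$ is replaced by $X_{s_i,s_{i+1}}-\mathbf 1$, and likewise for $dY$. The solution is *positive definite* if every matrix $\big(K^{X_i,X_j}_{s_i,s_j}(a_i,a_j)\big)_{i,j}$, with $a_i\in T^{N-1}(V)$, is symmetric and positive semidefinite.

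For $N=1$ this is Definition 2.6. The system has the form used in [5], but we do not require $K$ to be controlled.

**Theorem 4.2.** *For any set $\mathcal X$ of multiplicative functionals of degree $N$ in $V$, the following are equivalent.*

1. *The rough Goursat system on $\mathcal X$ has a positive definite solution.*
2. *The iterated integrals of each $X\in\mathcal X$ exist up to level $2N$.*
3. *Each $X\in\mathcal X$ has a signature.*

*When they hold, the positive definite solution is unique and equals*
$$K^{X,Y}_{s,t}(a,b)=\langle S(X)_s\otimes a,\ S(Y)_t\otimes b\rangle.\tag{4.2}$$
*In particular, $K^{X,Y}_{s,t}(\mathbf 1,\mathbf 1)$ is the signature kernel. The level $2N$ cannot be replaced by $2N-1$.*

*Proof.* Conditions 2 and 3 are equivalent by Theorem 2.3.

Assume 3 and define $K$ by (4.2). It is positive definite. By (1.1), $\widetilde K$ is given by the same formula, which proves the last equation of (4.1). The other three follow by substituting (1.2) for one or both signatures.

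Assume 1. Positivity gives a Hilbert space $H$ and bounded linear maps $u_{X,s}:T^{N-1}(V)\to H$, whose ranges span a dense subspace, such that $K^{X,Y}_{s,t}(a,b)=\langle u_{X,s}a,u_{Y,t}b\rangle$. Put $\tilde u=u\otimes\mathrm{id}_V$, so that $\widetilde K^{X,Y}_{s,t}(a,b)=\langle\tilde u_{X,s}a,\tilde u_{Y,t}b\rangle$. By the first equation of (4.1) and $(*)$, the limit
$$w_{X,s}=\lim\sum_i\tilde u_{X,s_i}(X_{s_i,s_{i+1}}-\mathbf 1)$$
exists in $H\otimes V$. The four equations say precisely that the assignment
$$u_{X,s}\mathbf 1\mapsto1\oplus w_{X,s},\qquad u_{X,s}a\mapsto0\oplus\tilde u_{X,s}a\quad(a^0=0)$$
preserves inner products. It therefore extends to an isometry $U:H\to\mathbb R\oplus(H\otimes V)$.

Pass to the space $\mathcal H$ of Proposition 2.5(a). The second formula becomes $u_{X,s}(a\otimes v)=(u_{X,s}a)v$. By induction on the level, $u_{X,s}a=(u_{X,s}\mathbf 1)a$ for all $a\in T^{N-1}(V)$. The first formula then reads
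$$u_{X,s}\mathbf 1=\Omega+\int_0^s(u_{X,\cdot}\mathbf 1)\,dX.$$
Proposition 2.5(b) gives condition 3 and $u_{X,s}a=\Omega\,(S(X)_s\otimes a)$, which is (4.2).

For the last assertion, take a unit vector $e$ and a continuous real function $w$ of infinite $4$-variation. The functional $X_{s,t}=\mathbf 1+w_{s,t}e^{\otimes N}$ has iterated integrals up to level $2N-1$, since $X_{0,t}$ solves (1.2) there. It has infinite $4N$-variation, so by Theorem 2.3 it has no signature. ∎

**Remark 4.3.** Every $p$-rough path, geometric or not, satisfies condition 2 when extended to any degree $N\ge\lfloor p\rfloor$. Indeed, the levels $n>N$ of its Lyons extension are bounded by multiples of powers $n/p>1$ of a control, so this extension solves (1.2) in $T^{2N}(V)$. Rough paths of different roughness are treated by choosing a common $N$.

For the paths considered in [5], that paper proves uniqueness among controlled solutions, whereas ours is among positive definite ones. Both select (4.2).

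## 5. Conclusion

The Goursat problem has a positive definite solution exactly when the signatures exist, and that solution is the signature kernel. For paths, this is decided by one double integral of the Gram function. For functionals of degree $N$, it is decided by the levels up to $2N$. No variation bound, geometricity or restriction on the dimension is needed. Theorem 3.1 shows that positivity cannot be removed in general. Its examples are infinite dimensional, and we do not know whether continuous solutions are always unique in finite dimensions.

## Appendix A. Proof of the Extension Theorem

We use Lyons' theorem in the following form.

**Theorem A.1** ([6, Theorem 2.2.1], [17, Chapter 3]). *Let $p\ge1$, and let $Y$ be a multiplicative functional of degree $\lfloor p\rfloor$ with finite $p$-variation. Put*
$$w(J)=\sum_{1\le n\le p}\sup_{\mathcal D}\sum_{I\in\mathcal D}\|Y_I^n\|^{p/n},$$
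*where $\mathcal D$ runs over partitions of $J$. Then $Y$ has a multiplicative extension to all degrees such that $\|Y^n_J\|\le(c_pw(J))^{n/p}/\Gamma(1+n/p)$ for all $n\ge1$.*

We first show that the levels above $N$ control the lower ones. For a tensor $g$, put $|g|=\max_{1\le a\le N}(a!\,\|g^a\|)^{1/a}$.

**Lemma A.2.** *There is $c=c(N)>0$ with the following property. If $Y$ is a multiplicative functional of degree $2N$ and $J$ is an interval, then $\|Y_I^n\|\ge c\,|Y_J|^n$ for some interval $I\subset J$ and some $n\in(N,2N]$.*

*Proof.* The case $|Y_J|=0$ is trivial, so by dilation we may assume $|Y_J|=1$. For tensors with scalar part $1$, the binomial theorem gives $|g\otimes g'|\le|g|+|g'|$. Let $s$ be the left endpoint of $J$, and cut at the first times $u$ when $|Y_{s,u}|=l/(N+1)$. This gives $N+1$ consecutive intervals whose increments $g_l$ satisfy $|g_l|\ge1/(N+1)$.

Put $L=2(2N+1)^{N+1}$. Given $\lambda>0$, call the level $d$ *dominant* for $g_l$ if
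$$\lambda^d\|g_l^d\|\ge L\,\lambda^m\|g_l^m\|\quad\text{for all }m\in\{0,\dots,2N\}\setminus\{d\}.$$
Consider the values $\lambda_j=N(N+1)L^{2j}$ for $j\ge1$. The ratio of two given nonzero terms $\lambda_j^m\|g_l^m\|$ with different $m$ lies in $(1/L,L)$ for at most one $j$. Hence, for some $\lambda=\lambda_j$ with $j$ bounded in terms of $N$, every $g_l$ has a dominant level $d_l$.

Since $\lambda>N(N+1)$ and $|g_l|\ge1/(N+1)$, some term of positive level exceeds the term $1$ of level zero. Thus $d_l\ge1$ and $\|g_l^{d_l}\|\ge\lambda^{-d_l}$. If some $d_l>N$, we are done.

Otherwise, take the least $l$ for which $n=d_1+\dots+d_l>N$. Then $n\le2N$. Level $n$ of $g_1\otimes\cdots\otimes g_l$ is a sum of at most $L/2$ terms. The term $g_1^{d_1}\otimes\cdots\otimes g_l^{d_l}$ has norm at least $\lambda^{-n}$, and at least $L$ times the norm of each other term. So the sum has norm at least $\lambda^{-n}/2$. ∎

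*Proof of Theorem 2.3.*

**Step 1: levels up to $2N$.** Let $Z$ solve (1.2) in $T^{2N}(V)$. By Lemma 2.2(a), $e_{s,t}=Z_t-Z_s\otimes X_{s,t}$ is negligible. We have
$$Z_t^n-Z_s^n=\sum_{m=1}^{\min(n,N)}Z_s^{n-m}\otimes X^m_{s,t}+e^n_{s,t}.$$
Induction on $n$ shows that $Z$ is uniformly continuous, and hence bounded. Thus $S_{s,t}=Z_s^{-1}\otimes Z_t$ is a multiplicative functional of degree $2N$. It extends $X$, because $X_{0,t}$ solves (1.2) in $T^N(V)$ by Chen's identity.

The difference $E=S-X=(S^{N+1},\dots,S^{2N})$ equals $Z_s^{-1}\otimes e_{s,t}$. It is negligible by Lemma 2.2(b), so $\nu_\delta:=[E]_\delta\to0$. Define
$$\nu(\mathcal B)=[E]_{\mathcal B},\qquad\omega(J)=\nu(\{J\})^2,\qquad\rho(\mathcal B)=\max_{J\in\mathcal B}\omega(J)^{1/4N}.$$
A family has at most $T/\delta$ members longer than $\delta$, and $E$ is bounded. Hence $\omega([0,T])<\infty$. Constants below may depend on this number and on $N$.

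For vectors $z_J$ in a Hilbert space, the average of $\|\sum\pm z_J\|^2$ over all signs is $\sum\|z_J\|^2$. Taking for $z_J$ signed sums of $E$ inside $J$ gives
$$\sum_{J\in\mathcal B}\omega(J)\le\nu(\mathcal B)^2.\tag{A.1}$$
In particular, $\omega$ is superadditive. Also $\omega(J)\le\nu_{|J|}^2$.

**Step 2: levels up to $4N$.** We construct these levels so that, for all $J$ and $\mathcal B$,
$$\|S^n_J\|\le C\omega(J)^{n/4N}\quad(n\ge1),\qquad[S^n]_{\mathcal B}\le C\nu(\mathcal B)\,\rho(\mathcal B)^{(n-2N)^+}\quad(n>N).\tag{A.2}$$
For $N<n\le2N$ both bounds follow from the definitions, because $\omega$ is bounded. Lemma A.2 gives $c|S_J|^m\le\omega(J)^{1/2}$ for some $m\in(N,2N]$. Hence $|S_J|\le C\omega(J)^{1/4N}$, which proves (A.2) for $n\le N$.

Let $2N<n\le4N$ and suppose that the lower levels have been constructed. Let $\bar S_I\in T^n(V)$ have these lower levels and top level zero. For a partition $\mathcal D$ of an interval, let $A(\mathcal D)$ be the top level of the ordered product $\prod_{I\in\mathcal D}\bar S_I$. If $\mathcal D$ refines $\mathcal D_0$, then
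$$A(\mathcal D)-A(\mathcal D_0)=\sum_{J\in\mathcal D_0}A(\mathcal D|_J).\tag{A.3}$$
For one interval $A=0$. For two intervals $[s,u],[u,t]$, it equals
$$D_{s,u,t}=\sum_{a=1}^{n-1}S^a_{s,u}\otimes S^{n-a}_{u,t}.$$

Let $\mathcal C=\{[s_l,t_l]\}$ be a family and let $u_l\in(s_l,t_l)$. In each term of $D$, one of the two levels exceeds $N$, since $n>2N$. Call it $a$ and call the other $b$. Apply Lemma 2.2(b), using the second bound of (A.2) for level $a$ and the first for level $b$. As $(a-2N)^++b\ge n-2N$, we obtain
$$\Big\|\sum_l\pm D_{s_l,u_l,t_l}\Big\|\le C\nu(\mathcal C)\,\rho(\mathcal C)^{n-2N}.\tag{A.4}$$

Now let $\mathcal D$ be a partition of $J$ into $m\ge2$ intervals. Form $\lfloor m/2\rfloor\ge m/3$ disjoint pairs of adjacent intervals. By superadditivity, at least half of these pairs have a union $I$ with $\omega(I)\le6\omega(J)/m$. Merging those pairs leaves at most $5m/6$ intervals.

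Repeat until only $J$ remains, and index the resulting partitions from the coarse end, as $\{J\}=\mathcal D^0,\mathcal D^1,\dots,\mathcal D$. Then $\mathcal D^r$ has at least $(6/5)^r$ intervals. By (A.3), $A(\mathcal D^r)-A(\mathcal D^{r-1})$ is a sum of terms $D_{s,u,t}$ over non-overlapping intervals with $\omega([s,t])\le6(5/6)^r\omega(J)$.

Carry out this procedure for partitions $\mathcal D_J$ of all the members $J$ of a family $\mathcal A\prec\mathcal B$. For fixed $r$, the merged intervals from all the $J$ form a single family $\mathcal C\prec\mathcal B$. So (A.4) gives
$$\Big\|\sum_{J\in\mathcal A}\pm A(\mathcal D_J)\Big\|\le C\nu(\mathcal B)\rho(\mathcal B)^{n-2N}\sum_{r\ge1}(5/6)^{r(n-2N)/4N}\le C\nu(\mathcal B)\rho(\mathcal B)^{n-2N}.\tag{A.5}$$

By (A.3) and (A.5), refining a partition of mesh at most $\delta$ changes $A$ by at most $C\nu_\delta$. Therefore $S_J^n=\lim_{|\mathcal D|\to0}A(\mathcal D)$ exists. Chen's identity at level $n$ follows from (A.3) with $\mathcal D_0$ consisting of two intervals. Passing to the limit in (A.5) gives the second bound of (A.2). The first is the case $\mathcal B=\{J\}$. It also shows, with Chen's identity, that $S^n$ is continuous.

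**Step 3: the remaining levels.** By (A.2) and superadditivity, Theorem A.1 applies with $p=4N$ and $w\le C\omega$. It extends $S$ to all degrees, with
$$\|S_J^n\|\le\frac{C^n\,\omega(J)^{n/4N}}{\Gamma(1+n/4N)}.$$
This proves the first part of (2.1).

For $N<n\le4N$, (A.2) gives $[S^n]_\delta\le C\nu_\delta$. For $n>4N$, the triangle inequality and (A.1) give $[S^n]_\delta\le C^n\nu_\delta^2/\Gamma(1+n/4N)$. Summing over $n$ proves the second part of (2.1).

Finally, for a partition of $[0,t]$ with intervals $I_i$ and mesh at most $\delta$, Chen's identity gives
$$S_{0,t}-\mathbf 1-\sum_iS_{0,t_i}\otimes(X_{I_i}-\mathbf 1)=\sum_iS_{0,t_i}\otimes(S_{I_i}-X_{I_i}).$$
By Lemma 2.2(b) and (2.1), the right side has norm at most $C\nu_\delta$ in $\overline{T(V)}$. Hence $S_{0,t}$ solves (1.2). ∎

## Appendix B. Solutions that are not positive definite

In this appendix we prove Theorem 3.1. Let $\mathcal S$ be the span of the products $\xi(s)\zeta(t)$, where $\xi,\zeta$ are smooth on $[0,1]$ and vanish near $0$. For $h,R\in\mathcal S$, put
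$$\mathcal I(h,R)(s,t)=\int_0^s\!\!\int_0^th\,\partial_1\partial_2R\ \in\mathcal S.$$
Let $\Sigma(h,R)$ denote a left-point Riemann sum of $h$ against the rectangular increments of $R$. Every estimate on $\Sigma$ below is uniform over $s,t$ and over all partitions of $[0,s]$ and $[0,t]$.

The following lemma removes a given part $f$ of the defect $h-\mathcal I(h,R)$, at the price of much smaller errors.

**Lemma B.1.** *Let $h,R,f\in\mathcal S$, $\alpha\in(0,1)$ and $\epsilon>0$. There are $g,e_1,e_2\in\mathcal S$ and a smooth path $z$ in some $\mathbb R^m$, vanishing near $0$, with the following properties. For $h'=h+g$ and $R'(s,t)=R(s,t)+\langle z_s,z_t\rangle$,*
$$h'-\mathcal I(h',R')=h-\mathcal I(h,R)-f+e_1+e_2,$$
$$|\Sigma(h',R')-\Sigma(h,R)|\le4\|\partial_2f\|_\infty+\epsilon.$$
*Moreover, $\|g\|_\infty$, $\|\partial_1e_1\|_\infty$, $\|\partial_2e_2\|_\infty$ and the $\alpha$-Hölder seminorm of $z$ are at most $\epsilon$. By symmetry, the same holds with $\|\partial_1f\|_\infty$ in place of $\|\partial_2f\|_\infty$.*

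*Proof.* Write $f(s,t)=\langle\xi_s,\zeta_t\rangle$, where $\xi,\zeta$ are smooth, $\mathbb R^m$-valued and zero on some $[0,\tau]$. Choose a smooth nondecreasing function $\chi$ that vanishes near $0$ and equals $1$ on $[\tau,1]$. For large $\lambda$, put $\mu=1/\log\lambda$ and
$$g(s,t)=\mu\chi(s)\chi(t)\sin\lambda t,\qquad b_t=\frac2{\mu^2}\int_0^t\dot\zeta_v\sin\lambda v\,dv,\qquad z=\mu\xi+b.$$
As $\lambda\to\infty$, we have $\|b\|_\infty=O(\mu^{-2}\lambda^{-1})$ and $\|\dot z\|_\infty=O(\mu^{-2})$. So the Hölder seminorm of $z$ is $O(\mu+\mu^{-2}\lambda^{\alpha-1})$. The functions $h'$ and $\partial_1h'$ stay bounded.

Split $\langle z_s,z_t\rangle=Q+A+B$, where
$$Q=\mu\langle\xi_s,b_t\rangle,\qquad A=\mu^2\langle\xi_s,\xi_t\rangle,\qquad B=\langle b_s,z_t\rangle.$$
Since $g\,\partial_1\partial_2Q=(1-\cos2\lambda t)\,\partial_1\partial_2f$, we have $\mathcal I(g,Q)=f-r$, where $r(s,t)=\int_0^t\partial_2f(s,v)\cos2\lambda v\,dv$. The required identity therefore holds with
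$$e_1=g+r-\mathcal I(g,R)-\mathcal I(h,Q)-\mathcal I(h',A),\qquad e_2=-\mathcal I(h',B).$$

The $\partial_1$-derivatives of the five terms of $e_1$ are, in order, $O(\mu)$, $O(\lambda^{-1})$, $O(\mu)$, $O(\mu\|b\|_\infty)$ and $O(\mu^2)$. For the second and fourth we integrate by parts in $t$. Integration by parts in $s$ gives
$$\partial_2e_2=-\Big\langle\int_0^sh'(u,t)\,db_u,\ \dot z_t\Big\rangle=O(\|b\|_\infty\|\dot z\|_\infty).$$
All these bounds tend to zero.

For the Riemann sums, $\Sigma(g,R)=O(\mu)$ and $\Sigma(h',A)=O(\mu^2)$. Summation by parts in $t$ and in $s$, respectively, gives $\Sigma(h,Q)=O(\mu\|b\|_\infty)$ and $\Sigma(h',B)=O(\|b\|_\infty\|\dot z\|_\infty)$. The remaining term is
$$\Sigma(g,Q)=\sum_i\chi(s_i)\big(F(s_{i+1})-F(s_i)\big),\qquad F(u)=\sum_j\mu\chi(t_j)\sin(\lambda t_j)\big(Q(u,t_{j+1})-Q(u,t_j)\big).$$
Here $F(0)=0$ and $|F|\le\mu\|\partial_2Q\|_\infty\le2\|\partial_2f\|_\infty$. As $\chi$ is monotone with values in $[0,1]$, summation by parts gives $|\Sigma(g,Q)|\le4\|\partial_2f\|_\infty$. Taking $\lambda$ large completes the proof. ∎

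*Proof of Theorem 3.1.* (a) Start with $R_0=0$ and $h_0\in\mathcal S$ satisfying $h_0(1,1)=1$. At step $n\ge1$, apply Lemma B.1 with $\epsilon=2^{-n-1}$ and $\alpha=n/(n+1)$, obtaining $h_n$, $R_n$ and a path $z^{(n)}$. We choose $f$ as follows.

- At step $1$, take $f=h_0$.
- At even steps, take the sum of the errors of type $e_1$ not yet removed, and use the $\partial_1$ version of the lemma.
- At later odd steps, take the sum of the errors of type $e_2$ not yet removed, and use the $\partial_2$ version.

Every error is removed within two steps of its creation. Hence the relevant derivative of $f$ at step $n$ is $O(2^{-n})$. The errors vanish on the axes, so they are bounded by their derivatives. It follows that, uniformly,
$$h_n-\mathcal I(h_n,R_n)\to0,\qquad|\Sigma(h_n,R_n)-\Sigma(h_{n-1},R_{n-1})|=O(2^{-n}).$$

The path $x=(z^{(1)},z^{(2)},\dots)$ takes values in $\ell^2$ and is Hölder continuous of every exponent less than $1$. In particular it has a signature. Moreover $R_n\to R_{x,x}$ uniformly, and $h_n$ converges uniformly to a continuous function $h$ with $h(1,1)\ge\frac12$.

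Thus $\Sigma(h_n,R_n)\to\Sigma(h,R_{x,x})$ uniformly over partitions. For fixed $n$, the sums $\Sigma(h_n,R_n)$ converge to $\mathcal I(h_n,R_n)$ as the meshes tend to zero. Exchanging the limits gives
$$h(s,t)=\int_0^s\!\!\int_0^th\,dR_{x,x}.$$
The function $\bar h(s,t)=h(s,t)+h(t,s)$ satisfies the same equation, and $\bar h(1,1)\ge1$. Adding any real multiple of $\bar h$ to the signature kernel gives a continuous symmetric solution of (2.4).

(b) Among these solutions choose $k$ with $k(1,1)=0$. Let $w$ be a continuous real function on $[0,3]$ that vanishes on $[0,2]$ and has infinite $4$-variation. By Theorem 2.3, the path $y_t=x_{t\wedge1}\oplus w_t$ has no signature.

Put $k'(s,t)=k(s\wedge1,t\wedge1)$. For meshes below $1$, a cell can contribute an increment of $w$ to the Riemann sum only if its lower left corner lies in $[1,3]^2$, where $k'=0$. The remaining terms form a Riemann sum of $k$ against $R_{x,x}$ on $[0,s\wedge1]\times[0,t\wedge1]$. Hence $k'$ is a continuous symmetric solution of the Goursat problem on $\{y\}$. ∎
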